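\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\A}{\mathbf{A}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\Proj}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tang}{\nabla_{\omega}^{\perp}}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem*{plainremarks}{Remarks}

\title{A short proof of the nonrelativistic limit of\\
Klein-Gordon-Maxwell}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

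\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Bechouche, Mauser and Selberg
that finite energy solutions of Klein-Gordon-Maxwell on $\R^{1+3}$ tend, in
$C([0,T];H^{1})$, to solutions of Schr\"odinger-Poisson as the speed of light
goes to infinity. No Strichartz estimates or frequency decompositions are
used. A single flux bound on null hyperplanes, which follows from Plancherel's
theorem, controls both the magnetic field that the particles generate and the
action of this field on the particles.
\end{abstract}

\section{Introduction}

\subsection{Klein-Gordon-Maxwell in the Coulomb gauge}

Let $c\ge 1$ be the speed of light, and put
$$
  \square=-\tfrac{1}{c^{2}}\partial_{t}^{2}+\Delta,\qquad
  M=\sqrt{c^{4}-c^{2}\Delta}.
$$
The unknowns of the Klein-Gordon-Maxwell (KGM) system are a complex field
$\phi$ and real potentials $A_{0}$ and $\A=(A_{1},A_{2},A_{3})$ on
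$\R^{1+3}$. In the Coulomb gauge $\dv\A=0$ the equations are
\begin{subequations}\label{KGM}
\begin{align}
  \label{KGMphi}
  (\partial_{t}+iA_{0})^{2}\phi+M^{2}\phi&=G,
  \\
  \label{KGMA0}
  \Delta A_{0}&=-\tfrac{1}{c^{2}}\Im\bigl(\phi\,\overline{\partial_{t}\phi}\bigr)
  +\tfrac{1}{c^{2}}\abs{\phi}^{2}A_{0},
  \\
  \label{KGMA}
  \square\A&=-\tfrac{1}{c}\Proj\J+\tfrac{1}{c^{2}}\Proj\bigl(\abs{\phi}^{2}\A\bigr),
\end{align}
\end{subequations}
where $\Proj$ projects orthogonally onto divergence free fields and
$$
  G=2ic\,\A\cdot\nabla\phi-\abs{\A}^{2}\phi,\qquad
  \J=\Im\bigl(\phi\,\overline{\nabla\phi}\bigr).
$$
The initial data, which depend on $c$, are
\begin{equation}\label{Data}
\begin{aligned}
  (\A,\partial_{t}\A)\vert_{t=0}&=(\bfa_{0},\bfa_{1})\in\dot H^{1}\times L^{2},
  \qquad \dv\bfa_{0}=\dv\bfa_{1}=0,
  \\
  (\phi,\partial_{t}\phi)\vert_{t=0}&=(\phi_{0},\phi_{1})\in H^{1}\times L^{2}.
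\end{aligned}
\end{equation}
Here $\dot H^{1}=\{f\in L^{6}:\nabla f\in L^{2}\}$, with norm
$\norm{\nabla f}_{L^{2}}$.

As in \cite{BMS}, solutions are understood to be the global finite energy
solutions of Klainerman and Machedon \cite{KM}. We use only the following
qualitative properties, for each fixed $c$, and the reader may take them as
the definition of a solution:
\begin{equation}\label{Reg}
\begin{gathered}
  A_{0},\A\in C(\R;\dot H^{1}),\qquad \phi\in C(\R;H^{1}),
  \\
  \partial_{t}A_{0},\ \partial_{t}\A,\ \partial_{t}\phi\in C(\R;L^{2}),
  \qquad
  \square\A,\ \square\phi\in L^{1}_{\mathrm{loc}}(\R;L^{2}).
\end{gathered}
\end{equation}

\subsection{Main result}

Our purpose is to give a simple proof of the main theorem of \cite{BMS}. We
write $S_{T}=[0,T]\times\R^{3}$.

\begin{theorem}\label{Main}
For each $c$, let $(A_{0},\A,\phi)$ be a solution of \eqref{KGM},
\eqref{Data}. Assume that, as $c\to\infty$,
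\begin{gather}
  \label{HypA}
  \norm{\bfa_{0}}_{\dot H^{1}}+\tfrac{1}{c}\norm{\bfa_{1}}_{L^{2}}=O(1),
  \\
  \label{HypPhi}
  \phi_{0}\to\alpha\quad\text{and}\quad M^{-1}\phi_{1}\to\beta
  \quad\text{in } H^{1}.
\end{gather}
Define
$$
  \psi^{\pm}=\tfrac12 e^{\pm itc^{2}}\bigl(\phi\pm iM^{-1}\partial_{t}\phi\bigr),
$$
and let $(u,v^{+},v^{-})$ solve the Schr\"odinger-Poisson system
\begin{equation}\label{SP}
  \Bigl(i\partial_{t}\pm\frac{\Delta}{2}\Bigr)v^{\pm}=uv^{\pm},\qquad
  \Delta u=-\abs{v^{+}}^{2}+\abs{v^{-}}^{2},
\end{equation}
with $v^{\pm}(0)=\frac12(\alpha\pm i\beta)$. Then, for all $0<T<\infty$,
$$
  \norm{\psi^{\pm}-v^{\pm}}_{L_{t}^{\infty}H^{1}(S_{T})}
  +\norm{A_{0}-u}_{L_{t}^{\infty}\dot H^{1}(S_{T})}\longrightarrow 0
  \quad\text{as } c\to\infty.
$$
\end{theorem}

\begin{plainremarks}
(i) As in \cite{BMS}, we also obtain $\Delta(A_{0}-u)\to0$ in
$L_{t}^{\infty}L_{x}^{r}(S_{T})$ for $1\le r\le 3/2$.

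\smallskip\noindent
(ii) The proof allows $o(c^{1/2})$ in place of $O(1)$ in \eqref{HypA}.
Similar growth is allowed for Dirac-Maxwell in \cite{BMS2}. Both remarks are
verified at the end of section \ref{Convergence}.
\end{plainremarks}

The proof in \cite{BMS} begins with an $L^{2}$ bound derived from the KGM
energy. It then splits the fields at frequency $c$ and establishes two
families of Strichartz estimates for $e^{itM}$, including an endpoint
estimate, two bilinear null form estimates modelled on \cite{KM93}, and a
trilinear commutator estimate. A bootstrap in three spacetime norms, iterated
over short time intervals, gives uniform bounds, and convergence is proved
afterwards. (These uniform bounds, Theorem 2 of \cite{BMS}, hold also for data
that do not converge. We neither use nor reprove them.)

Masmoudi and Nakanishi \cite{MN} treated the limit independently, for both KGM
and Dirac-Maxwell. We have not been able to consult that paper, and rely on
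the account of it in \cite{BMS2}: they obtain uniform estimates on a short
time interval, and extend them by means of the bounds for the limit system.
We borrow this last idea.

The proof below uses only Plancherel's theorem and the inequalities of
Sobolev, Hardy, Hardy-Littlewood-Sobolev and Gronwall. The main saving is that
we never need a uniform bound for $\square\A$ in $L_{t}^{1}L_{x}^{2}$. We
write $\A$ as a superposition of plane waves, and observe that the source of
each plane wave contains a derivative of $\phi$ tangential to the wave front;
see \eqref{Source}. The same tangential derivatives are all that appear in
$\A\cdot\nabla\phi$. One linear estimate for them therefore controls the
coupling in both directions.

The individual tools are known. Estimating a null form by plane waves and the
flux through null hypersurfaces is the method of Klainerman and Rodnianski
\cite{KR}. It also underlies the null frame spaces of Tataru \cite{Ta}, which
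were adapted to the Klein-Gordon equation in \cite{BH}; for other physical
space proofs see \cite{KRT,WZ}. Our plane wave decomposition is the
translation representation of Lax and Phillips \cite{LP}. The flux bound is
proved by the change of variables used for local smoothing in \cite{KPV},
with a Jacobian bound like the one in the null form estimate of \cite{BMS}.
The use of Hardy's inequality for the Coulomb potential is classical for
Hartree equations; cf.\ \cite{CG}. The unknowns $w^{\pm}$ of section
\ref{Splitting} and the comparison of Duhamel formulas in section
\ref{Convergence} come from \cite{BMS}. Everything we need from these sources
is proved below.

\subsection{Model case: A single plane wave}

For $\omega\in S^{2}$, let
$$
  \tang=\nabla-\omega\,(\omega\cdot\nabla)
$$
be the gradient along the planes orthogonal to $\omega$. Consider a plane wave
$\A=\bfb(x\cdot\omega-ct)$ with $\bfb\in L^{2}(\R)$. The Coulomb condition
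says that $\bfb\cdot\omega=0$, so $\A\cdot\nabla\phi=\A\cdot\tang\phi$. If
$\phi$ does not depend on time, then integrating first in $t$ gives
$$
  \norm{\A\cdot\nabla\phi}_{L^{2}(\R^{1+3})}
  \le c^{-1/2}\norm{\bfb}_{L^{2}(\R)}\norm{\nabla\phi}_{L^{2}(\R^{3})}.
$$
The interaction is small because the wave passes quickly. A Klein-Gordon wave
can almost keep pace with $\A$, but only if its frequency is almost parallel
to $\omega$, and then $\tang\phi$ is small. Proposition \ref{FluxProp} shows
that these two effects balance, so that the factor $c^{-1/2}$ survives.

\subsection{The first order system}\label{Splitting}

Put $\Lambda=M/c^{2}$ and $L^{\pm}=i\partial_{t}\mp(M-c^{2})$. In place of
$\psi^{\pm}$ we work with
$$
  w^{\pm}=\tfrac12e^{\pm itc^{2}}(\phi\pm\chi),\qquad\text{where}\quad
  \chi=M^{-1}(i\partial_{t}\phi-A_{0}\phi).
$$
These functions belong to $C(\R;H^{1})$ by \eqref{Reg}, and
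\begin{equation}\label{Recover}
  \phi=e^{-itc^{2}}w^{+}+e^{itc^{2}}w^{-},\qquad
  \chi=e^{-itc^{2}}w^{+}-e^{itc^{2}}w^{-}.
\end{equation}

\begin{lemma}\label{SplitLemma}
Let $Q(a,f)=\Lambda^{-1}(a\Lambda f)-af$. Then
\begin{align}
  \label{wEq}
  L^{\pm}w^{\pm}&=A_{0}w^{\pm}
  \pm\tfrac12e^{\pm itc^{2}}\bigl\{Q(A_{0},\chi)-M^{-1}G\bigr\},
  \\
  \label{A0Eq}
  \Delta A_{0}&=-\abs{w^{+}}^{2}+\abs{w^{-}}^{2}
  -\Re\bigl(\phi\,\overline{(\Lambda-1)\chi}\bigr).
\end{align}
\end{lemma}

\begin{proof}
By definition, $(\partial_{t}+iA_{0})\phi=-iM\chi$. Together with
\eqref{KGMphi}, this gives
$$
  i\partial_{t}\phi=M\chi+A_{0}\phi,\qquad
  i\partial_{t}\chi=M\phi+A_{0}\chi+Q(A_{0},\chi)-M^{-1}G.
$$
Adding and subtracting yields \eqref{wEq}. Equation \eqref{KGMA0} becomes
$\Delta A_{0}=-\Re(\phi\,\overline{\Lambda\chi})$, and
$\Re(\phi\overline{\chi})=\abs{w^{+}}^{2}-\abs{w^{-}}^{2}$.
\end{proof}

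The plan is as follows. Section \ref{Inequalities} treats all the terms
involving $A_{0}$ by estimates at a fixed time, and section \ref{SPbounds}
applies these estimates to \eqref{SP}. Section \ref{Spacetime} contains the
flux bound and its consequence for $\A$. In section \ref{Apriori} we show that
$M^{-1}G$ is small as long as $w^{\pm}$ stays near $v^{\pm}$, and in section
\ref{Convergence} we conclude by Gronwall's inequality.

\begin{notation}
Constants implied by $\lesssim$ never depend on $c$. We use
$\norm{f}_{H^{1}}^{2}=\norm{f}_{L^{2}}^{2}+\norm{\nabla f}_{L^{2}}^{2}$,
$\ip{f}{g}=\int f\overline g\,dx$ and
$\widehat f(\xi)=\int e^{-ix\cdot\xi}f\,dx$. The operator $\Delta^{-1}$ is
convolution with $-1/(4\pi\abs{x})$, and it defines $u$ in \eqref{SP}. The
propagators of $L^{\pm}$ and $i\partial_{t}\pm\Delta/2$ are
$$
  U^{\pm}(t)=e^{\mp it(M-c^{2})},\qquad V^{\pm}(t)=e^{\pm it\Delta/2}.
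$$
\end{notation}

\subsection{Fixed-time inequalities}\label{Inequalities}

We take for granted the inequalities of Sobolev, Hardy and
Hardy-Littlewood-Sobolev on $\R^{3}$:
$$
  \norm{f}_{L^{6}}\lesssim\norm{\nabla f}_{L^{2}},\qquad
  \norm{\abs{x}^{-1}f}_{L^{2}}\le2\norm{\nabla f}_{L^{2}},\qquad
  \norm{\nabla\Delta^{-1}h}_{L^{q}}\lesssim\norm{h}_{L^{p}},
$$
where $1<p<3$ and $1/q=1/p-1/3$. The symbol
$\Lambda(\xi)=(1+\abs{\xi}^{2}/c^{2})^{1/2}$ satisfies
\begin{equation}\label{Symbol}
  \Lambda\le(1+\abs{\xi}^{2})^{1/2}\le c\Lambda,\qquad
  0\le c(\Lambda-1)\le\min\bigl(\abs{\xi},\abs{\xi}^{2}/c\bigr).
\end{equation}
In particular,
\begin{equation}\label{Mbounds}
  \norm{M^{-1}f}_{H^{1}}\le\tfrac1c\norm{f}_{L^{2}},\qquad
  \norm{(\Lambda-1)f}_{L^{2}}\le\tfrac1c\norm{f}_{H^{1}}.
\end{equation}
Electric potentials will be measured in the norm
$$
  \norm{a}_{Y}=\norm{a}_{L^{\infty}}+\norm{\nabla a}_{L^{2}}+\norm{\nabla a}_{L^{3}}.
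$$

\begin{lemma}\label{Coulomb}
For $f\in H^{1}$, $g\in L^{2}$ and $a\in Y$,
\begin{enumerate}
  \item\label{C1}
  $\norm{\Delta^{-1}(fg)}_{Y}\lesssim\norm{f}_{H^{1}}\norm{g}_{L^{2}}$,
  \item\label{C2}
  $\norm{af}_{H^{1}}+\norm{Q(a,f)}_{H^{1}}\lesssim\norm{a}_{Y}\norm{f}_{H^{1}}$,
  \item\label{C3}
  $\norm{Q(a,f)}_{H^{1}}\to0$ as $c\to\infty$ with $a$ and $f$ fixed.
\end{enumerate}
\end{lemma}

\begin{proof}
The $L^{\infty}$ bound in \eqref{C1} follows from the Cauchy-Schwarz and Hardy
inequalities. The gradient bounds follow from Hardy-Littlewood-Sobolev with
$p=6/5$ and $p=3/2$, since
\begin{equation}\label{Product}
  \norm{fg}_{L^{p}}\lesssim\norm{f}_{H^{1}}\norm{g}_{L^{2}}
  \quad\text{for } 1\le p\le 3/2.
\end{equation}
The bound for $af$ follows from the product rule and
$\norm{f\nabla a}_{L^{2}}\le\norm{f}_{L^{6}}\norm{\nabla a}_{L^{3}}$. Finally,
$Q(a,f)=\Lambda^{-1}\bigl(a(\Lambda-1)f\bigr)-(1-\Lambda^{-1})(af)$, so
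$$
  \norm{Q(a,f)}_{H^{1}}\le\norm{a}_{L^{\infty}}\norm{c(\Lambda-1)f}_{L^{2}}
  +\norm{(1-\Lambda^{-1})(af)}_{H^{1}}.
$$
By \eqref{Symbol} both terms are $\lesssim\norm{a}_{Y}\norm{f}_{H^{1}}$, and
both tend to zero by dominated convergence in $\xi$.
\end{proof}

\subsection{$H^{1}$ solutions of Schr\"odinger-Poisson}\label{SPbounds}

The next fact is well known; we include the short proof.

\begin{lemma}\label{SPlemma}
For data in $H^{1}$, the system \eqref{SP} has a unique solution with
$v^{\pm}\in C(\R;H^{1})$. Moreover, $u\in C(\R;Y)$ and
$uv^{\pm}\in C(\R;H^{1})$.
\end{lemma}

\begin{proof}
By Lemma \ref{Coulomb}, $u\in Y$ and $uv^{\pm}\in H^{1}$ are Lipschitz
functions of $(v^{+},v^{-})$ on bounded subsets of $H^{1}$. Picard iteration
gives a unique solution, which continues as long as its $H^{1}$ norm stays
bounded. Since $V^{\pm}(-t)v^{\pm}$ is $C^{1}$ in $H^{1}$, and $v^{\pm}$ is
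$C^{1}$ in $H^{-1}$, we may compute
\begin{gather*}
  \frac{d}{dt}\norm{v^{\pm}}_{L^{2}}^{2}=0,\qquad
  \frac{d}{dt}\norm{\nabla v^{\pm}}_{L^{2}}^{2}
  =2\Im\ip{\nabla(uv^{\pm})}{\nabla v^{\pm}},
  \\
  \frac{d}{dt}\norm{\nabla u}_{L^{2}}^{2}
  =4\sum\nolimits_{\pm}\pm\Re\ip{\partial_{t}v^{\pm}}{uv^{\pm}}
  =-2\sum\nolimits_{\pm}\Im\ip{\nabla(uv^{\pm})}{\nabla v^{\pm}}.
\end{gather*}
Hence $\norm{v^{+}}_{H^{1}}^{2}+\norm{v^{-}}_{H^{1}}^{2}+\norm{\nabla u}_{L^{2}}^{2}$
is constant, and the solution is global.
\end{proof}

\section{Spacetime estimates}\label{Spacetime}

For a function $f$ on $S_{T}$, define the seminorm
\begin{equation}\label{FluxNorm}
  N_{T}(f)=\sup\Bigl\{\norm{g(x\cdot\omega-ct)\,\tang f}_{L^{2}(S_{T})}:
  \omega\in S^{2},\ \norm{g}_{L^{2}(\R)}\le1\Bigr\}.
\end{equation}
It measures $\tang f$ in $L^{2}$ on the null hyperplanes
$x\cdot\omega-ct=\text{const}$. Note that multiplying $f$ by
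$e^{\pm itc^{2}}$ does not change it. All constants in this section are
absolute.

\begin{proposition}\label{FluxProp}
If $f\in C([0,T];H^{1})$ and, for one of the two signs,
$L^{\pm}f\in L_{t}^{1}H^{1}(S_{T})$, then
$$
  N_{T}(f)\lesssim c^{-1/2}
  \bigl(\norm{f(0)}_{H^{1}}+\norm{L^{\pm}f}_{L_{t}^{1}H^{1}(S_{T})}\bigr).
$$
\end{proposition}

In the second estimate, $\phi$ need not solve any equation.

\begin{proposition}\label{WaveProp}
Let $\phi\in C([0,T];H^{1})$ with $N_{T}(\phi)<\infty$, and put
$\J=\Im(\phi\overline{\nabla\phi})$. Suppose that
$(\A,\partial_{t}\A)\in C([0,T];\dot H^{1}\times L^{2})$ and
$$
  \dv\A=0,\qquad \square\A=-\tfrac1c\Proj\J+\F,
$$
where $\square\A$ and $\F$ belong to $L_{t}^{1}L_{x}^{2}(S_{T})$. Set
$$
  X=\norm{\A(0)}_{\dot H^{1}}+\tfrac1c\norm{\partial_{t}\A(0)}_{L^{2}}
  +N_{T}(\phi)\norm{\nabla\phi}_{L^{2}(S_{T})}
  +c\norm{\F}_{L_{t}^{1}L_{x}^{2}(S_{T})}.
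$$
Then
$$
  \norm{\A}_{L_{t}^{\infty}\dot H^{1}(S_{T})}\lesssim X
  \qquad\text{and}\qquad
  \norm{\A\cdot\nabla\phi}_{L^{2}(S_{T})}\lesssim X\,N_{T}(\phi).
$$
\end{proposition}

\subsection{Proof of Proposition \ref{FluxProp}}

By Duhamel's formula and Minkowski's inequality, it suffices to show
$N_{T}(z)\lesssim c^{-1/2}\norm{\nabla h}_{L^{2}}$ for $z=e^{\mp itM}h$. By
density and Fatou's lemma we may take $h$ in the Schwartz class. Rotate so that
$\omega=(0,0,1)$ in \eqref{FluxNorm}, and write $x=(y,x_{3})$ and
$\xi=(\eta,\xi_{3})$. After the substitution $x_{3}=s+ct$, it is enough to
prove
\begin{equation}\label{Flux}
  \int_{\R}\int_{\R^{2}}\abs{\nabla_{y}z(t,y,s+ct)}^{2}\,dy\,dt
  \le\frac2c\norm{\nabla h}_{L^{2}}^{2}\quad\text{for all } s\in\R.
\end{equation}
With $\tau(\xi)=c\xi_{3}\mp c\sqrt{c^{2}+\abs{\xi}^{2}}$, we have
$$
  z(t,y,s+ct)=(2\pi)^{-3}\int e^{i(y\cdot\eta+t\tau(\xi))}\,
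  e^{is\xi_{3}}\,\widehat h(\xi)\,d\xi.
$$
The derivative $\partial\tau/\partial\xi_{3}$ is positive, and
$$
  \frac{\partial\tau}{\partial\xi_{3}}
  \ge c\Bigl(1-\frac{\abs{\xi_{3}}}{\abs{\xi}}\Bigr)
  \ge\frac{c\abs{\eta}^{2}}{2\abs{\xi}^{2}}.
$$
Change variables from $\xi$ to $(\eta,\tau)$, apply Plancherel's theorem in
$(y,t)$, and change back. The left side of \eqref{Flux} then equals
$$
  (2\pi)^{-3}\int\frac{\abs{\eta}^{2}\,\abs{\widehat h(\xi)}^{2}}
  {\partial\tau/\partial\xi_{3}}\,d\xi
  \le\frac2c\norm{\nabla h}_{L^{2}}^{2},
$$
as required. \qed

\subsection{Proof of Proposition \ref{WaveProp}}

\paragraph{Plane waves.}
For functions of $(\omega,s)\in S^{2}\times\R$, a tilde denotes the Fourier
transform in $s$, with dual variable $r\in\R$. Define $Wf$, for
$f\in L^{2}(\R^{3})$, and the profile $\bfb(t,\omega,s)$ of $\A$ by
$$
  \widetilde{Wf}(\omega,r)=ir\widehat f(r\omega),\qquad
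  \widetilde\bfb(t,\omega,r)
  =-r^{2}\widehat\A(t,r\omega)-\tfrac{ir}{c}\,\partial_{t}\widehat\A(t,r\omega).
$$
Since $\dv\A=0$, we have $\omega\cdot\bfb=0$. The map
$(\omega,r)\mapsto r\omega$ covers $\R^{3}\setminus\{0\}$ twice, with Jacobian
$r^{2}$. Under $(\omega,r)\mapsto(-\omega,-r)$, the first term of
$\widetilde\bfb$ is even and the second is odd. Plancherel's theorem and
Fourier inversion therefore give
\begin{gather}
  \label{Isometry}
  \norm{Wf}_{L^{2}}^{2}=8\pi^{2}\norm{f}_{L^{2}}^{2},\qquad
  \norm{\bfb(t)}_{L^{2}}^{2}=8\pi^{2}\bigl(\norm{\A(t)}_{\dot H^{1}}^{2}
  +\tfrac{1}{c^{2}}\norm{\partial_{t}\A(t)}_{L^{2}}^{2}\bigr),
  \\
  \label{Inversion}
  \A(t,x)=-\frac{1}{8\pi^{2}}\int_{S^{2}}\bfb(t,\omega,x\cdot\omega)\,d\omega.
\end{gather}
(One checks \eqref{Inversion} when $\A(t)$ and $\partial_{t}\A(t)$ are
Schwartz functions. It extends by density, because by \eqref{Isometry} both
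sides are continuous from $\dot H^{1}\times L^{2}$ to $L^{2}_{\mathrm{loc}}$.)

Next, $(\partial_{t}+icr)\widetilde\bfb=icr\,\widehat{\square\A}(t,r\omega)$,
that is, $(\partial_{t}+c\partial_{s})\bfb=c\,W\square\A$. Integrating along
the characteristics, we find for each $t\in[0,T]$ that
\begin{equation}\label{Envelope}
  \abs{\bfb(t,\omega,s)}\le g(\omega,s-ct)\quad\text{for a.e. }(\omega,s),
\end{equation}
where
$$
  g(\omega,s)=\abs{\bfb(0,\omega,s)}
  +\int_{0}^{T}\bigl(c\abs{W\F}+\abs{W\Proj\J}\bigr)(t,\omega,s+ct)\,dt.
$$

\paragraph{Reduction to a bound for $g$.}
We claim that
\begin{equation}\label{gBound}
  \norm{g}_{L^{2}(S^{2}\times\R)}\lesssim X.
\end{equation}
Granting this, the bound for $\A$ follows from \eqref{Isometry} and
\eqref{Envelope}. Also, \eqref{Inversion}, \eqref{Envelope} and
$\omega\cdot\bfb=0$ imply
$$
  \abs{\A\cdot\nabla\phi}\lesssim
  \int_{S^{2}}g(\omega,x\cdot\omega-ct)\,\abs{\tang\phi}\,d\omega
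  \quad\text{a.e. in } S_{T}.
$$
By Minkowski's inequality and the definition \eqref{FluxNorm},
$$
  \norm{\A\cdot\nabla\phi}_{L^{2}(S_{T})}\lesssim
  N_{T}(\phi)\int_{S^{2}}\norm{g(\omega,\cdot)}_{L^{2}(\R)}\,d\omega
  \lesssim X\,N_{T}(\phi).
$$

\paragraph{Proof of \eqref{gBound}.}
The contributions of $\bfb(0)$ and $\F$ are $\lesssim X$ by
\eqref{Isometry}. For the current, we start from the identity
$$
  \partial_{j}J_{k}-\partial_{k}J_{j}
  =2\Im\bigl(\partial_{j}\phi\,\overline{\partial_{k}\phi}\bigr),
$$
which holds for $\phi\in H^{1}$ by density. Both $\J$ and the right side are in
$L^{1}(\R^{3})$. Take Fourier transforms at $\xi=r\omega$, multiply by
$\omega_{j}$ and sum over $j$. At this frequency
$\widehat{\Proj\J}=\widehat\J-\omega(\omega\cdot\widehat\J)$, so the result is
$$
  ir\,\widehat{\Proj\J}(r\omega)=2\,\widehat{q_{\omega}}(r\omega),
  \qquad
  q_{\omega}=\Im\bigl((\omega\cdot\nabla\phi)\,\overline{\nabla\phi}\bigr)
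  =\Im\bigl((\omega\cdot\nabla\phi)\,\overline{\tang\phi}\bigr).
$$
The last equality holds because $\abs{\omega\cdot\nabla\phi}^{2}$ is real. By
Fubini's theorem, $r\mapsto\widehat{q_{\omega}}(r\omega)$ is the Fourier
transform of $s\mapsto\int_{x\cdot\omega=s}q_{\omega}\,dS$. Hence, for a.e.
$(t,\omega,s)$,
\begin{equation}\label{Source}
  W\Proj\J(t,\omega,s)=2\int_{x\cdot\omega=s}
  \Im\bigl((\omega\cdot\nabla\phi)\,\overline{\tang\phi}\bigr)(t,x)\,dS(x).
\end{equation}
Thus, for a.e. $\omega$ and every $k\ge0$ with $\norm{k}_{L^{2}(\R)}\le1$,
\begin{align*}
  \int_{\R}k(s)\int_{0}^{T}\abs{W\Proj\J(t,\omega,s+ct)}\,dt\,ds
  &\le2\int_{S_{T}}k(x\cdot\omega-ct)\,\abs{\tang\phi}\,\abs{\nabla\phi}\,dx\,dt
  \\
  &\le2N_{T}(\phi)\norm{\nabla\phi}_{L^{2}(S_{T})}.
\end{align*}
By duality, the contribution of $\J$ to $g(\omega,\cdot)$ has $L^{2}(\R)$ norm
at most $2X$. Squaring and integrating over $S^{2}$ completes the proof. \qed

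\section{A priori bounds}\label{Apriori}

From now on we assume the hypotheses of Theorem \ref{Main} and fix $T$.
Implied constants may depend on $T$, $\alpha$, $\beta$ and the bound in
\eqref{HypA}. We track the distance to the limit and the size of the magnetic
term:
$$
  E(t)=\sum\nolimits_{\pm}\norm{w^{\pm}(t)-v^{\pm}(t)}_{H^{1}},\qquad
  m(t)=\int_{0}^{t}\norm{M^{-1}G(t')}_{H^{1}}\,dt'.
$$
By \eqref{Mbounds} and the embedding $\dot H^{1}\subset L^{6}$,
\begin{equation}\label{mBound}
  m(t)\lesssim\norm{\A\cdot\nabla\phi}_{L^{2}(S_{t})}
  +\tfrac1c\sup_{[0,t]}\norm{\A}_{\dot H^{1}}^{2}\norm{\phi}_{H^{1}}
  \qquad(0\le t\le T).
\end{equation}
Proposition \ref{WaveProp} will be applied to \eqref{KGMA}, so that
\begin{equation}\label{FBound}
  \F=\tfrac{1}{c^{2}}\Proj(\abs{\phi}^{2}\A),\qquad
  c\norm{\F}_{L^{2}}\lesssim\tfrac1c\norm{\phi}_{H^{1}}^{2}\norm{\A}_{\dot H^{1}}.
\end{equation}

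\begin{lemma}\label{StartLemma}
The functions $E$ and $m$ are finite and continuous on $[0,T]$, and
$E(0)\to0$ as $c\to\infty$.
\end{lemma}

\begin{proof}
For $E$, continuity is clear. A direct computation and \eqref{Reg} give
$$
  L^{\pm}\psi^{\pm}=\mp\tfrac12e^{\pm itc^{2}}M^{-1}(c^{4}\phi-c^{2}\square\phi)
  \in L_{t}^{1}H^{1}(S_{T}).
$$
Since $\phi=e^{-itc^{2}}\psi^{+}+e^{itc^{2}}\psi^{-}$, Proposition
\ref{FluxProp} shows that $N_{T}(\phi)<\infty$. Then $m(T)<\infty$ by
Proposition \ref{WaveProp} and \eqref{mBound}, so $m$ is continuous.

By \eqref{HypPhi}, $\psi^{\pm}(0)\to v^{\pm}(0)$ in $H^{1}$. At any time,
\eqref{Mbounds} gives
\begin{equation}\label{wpsi}
  \norm{w^{\pm}-\psi^{\pm}}_{H^{1}}\le\tfrac{1}{2c}\norm{A_{0}\phi}_{L^{2}}
  \lesssim\tfrac1c\norm{A_{0}}_{\dot H^{1}}\norm{\phi}_{H^{1}}.
\end{equation}
So it suffices to bound $A_{0}(0)$ in $\dot H^{1}$. Pair \eqref{KGMA0}, whose
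right side is in $L^{6/5}$, with $A_{0}$. The term containing
$\abs{\phi}^{2}A_{0}^{2}$ has a favorable sign, and
$\phi_{1}/c^{2}=\Lambda M^{-1}\phi_{1}$. Using \eqref{Symbol}, we get at $t=0$
$$
  \norm{A_{0}}_{\dot H^{1}}^{2}
  \le\norm{A_{0}}_{L^{6}}\norm{\phi_{0}}_{L^{3}}\norm{M^{-1}\phi_{1}}_{H^{1}}.
$$
Hence $\norm{A_{0}(0)}_{\dot H^{1}}=O(1)$.
\end{proof}

\begin{proposition}\label{BootProp}
Suppose that $0\le T'\le T$ and
\begin{equation}\label{Boot}
  E(t)+m(t)\le1\quad\text{for } 0\le t\le T'.
\end{equation}
If $c$ is sufficiently large, then for $0\le t\le T'$,
\begin{equation}\label{BootBounds}
  \norm{A_{0}(t)-u(t)}_{Y}\lesssim E(t)+\tfrac1c
  \qquad\text{and}\qquad m(t)\lesssim c^{-1/2}.
\end{equation}
The constants and the threshold for $c$ do not depend on $T'$.
\end{proposition}

\begin{proof}
By \eqref{Boot}, \eqref{Recover} and Lemma \ref{SPlemma}, the $H^{1}$ norms of
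$w^{\pm}$, $\phi$ and $\chi$ are $\lesssim1$ on $[0,T']$. From \eqref{A0Eq} and
\eqref{SP},
\begin{equation}\label{A0minusu}
  \Delta(A_{0}-u)=\sum\nolimits_{\pm}\mp\Re\bigl((w^{\pm}+v^{\pm})
  \overline{(w^{\pm}-v^{\pm})}\bigr)
  -\Re\bigl(\phi\,\overline{(\Lambda-1)\chi}\bigr).
\end{equation}
A harmonic function in $L^{6}$ vanishes, so $A_{0}-u$ is $\Delta^{-1}$ of the
right side. Lemma \ref{Coulomb}\eqref{C1} and \eqref{Mbounds} now give the
first bound in \eqref{BootBounds}.

In particular $\norm{A_{0}}_{Y}\lesssim1$. Then \eqref{wEq}, Lemma
\ref{Coulomb}\eqref{C2} and $m\le1$ imply
$\norm{L^{\pm}w^{\pm}}_{L_{t}^{1}H^{1}(S_{T'})}\lesssim1$. By Proposition
\ref{FluxProp} and \eqref{Recover},
$$
  N_{T'}(\phi)\lesssim c^{-1/2}.
$$
Now apply Proposition \ref{WaveProp} on $[0,T']$. By \eqref{HypA} and
\eqref{FBound}, the finite quantity $X$ defined there satisfies
$$
  X\lesssim1+c^{-1/2}+\tfrac1c\norm{\A}_{L_{t}^{\infty}\dot H^{1}(S_{T'})}
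  \lesssim1+\tfrac1cX.
$$
Thus $X\lesssim1$ for large $c$, and \eqref{mBound} yields
\begin{equation}\label{mFinal}
  m(T')\lesssim c^{-1/2}X+\tfrac1cX^{2}\lesssim c^{-1/2}.
\end{equation}
This is the second bound in \eqref{BootBounds}.
\end{proof}

\section{Proof of $H^{1}$ convergence}\label{Convergence}

We now prove Theorem \ref{Main}. Let $c$ be large. By Lemma \ref{StartLemma}
there is a largest $T'\in[0,T]$ for which \eqref{Boot} holds. Subtracting the
Duhamel formulas for $w^{\pm}$ and $v^{\pm}$ gives
\begin{multline}\label{Duhamel}
  (w^{\pm}-v^{\pm})(t)=U^{\pm}(t)(w^{\pm}-v^{\pm})(0)+\rho^{\pm}(t)
  \\
  -i\int_{0}^{t}U^{\pm}(t-t')\bigl(L^{\pm}w^{\pm}-uv^{\pm}\bigr)(t')\,dt',
\end{multline}
where
$$
  \rho^{\pm}(t)=(U^{\pm}-V^{\pm})(t)\,v^{\pm}(0)
  -i\int_{0}^{t}(U^{\pm}-V^{\pm})(t-t')\,(uv^{\pm})(t')\,dt'.
$$
To estimate the integrand in \eqref{Duhamel}, we use \eqref{wEq}, expand
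$\chi$ by \eqref{Recover}, and write
\begin{align*}
  A_{0}w^{\pm}-uv^{\pm}&=(A_{0}-u)w^{\pm}+u(w^{\pm}-v^{\pm}),
  \\
  Q(A_{0},w^{\pm})&=Q(A_{0}-u,w^{\pm})+Q(u,w^{\pm}-v^{\pm})+Q(u,v^{\pm}).
\end{align*}
Since $U^{\pm}(t)$ is unitary on $H^{1}$, Lemma \ref{Coulomb}\eqref{C2} and
Proposition \ref{BootProp} give
\begin{equation}\label{Gronwall}
  E(t)+m(t)\lesssim\delta(c)+\int_{0}^{t}E(t')\,dt'
  \quad\text{for } 0\le t\le T',
\end{equation}
where
$$
  \delta(c)=E(0)+c^{-1/2}+\sum\nolimits_{\pm}
  \Bigl(\norm{\rho^{\pm}}_{L_{t}^{\infty}H^{1}(S_{T})}
  +\norm{Q(u,v^{\pm})}_{L_{t}^{1}H^{1}(S_{T})}\Bigr).
$$

We claim that $\delta(c)\to0$. For $E(0)$ this is Lemma \ref{StartLemma}. For
$Q(u,v^{\pm})$ it follows from parts \eqref{C2} and \eqref{C3} of Lemma
\ref{Coulomb} and dominated convergence in $t$, since $u$ and $v^{\pm}$ do not
depend on $c$. As for $\rho^{\pm}$, the symbol of $(U^{\pm}-V^{\pm})(t)$ is
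bounded in modulus, for all $0\le t\le T$, by
$$
  \min\Bigl(2,\ T\,\bigl\lvert c^{2}(\Lambda(\xi)-1)-\tfrac12\abs{\xi}^{2}\bigr\rvert\Bigr),
$$
which tends to zero for every $\xi$. Because $v^{\pm}(0)\in H^{1}$ and
$uv^{\pm}\in L_{t}^{1}H^{1}(S_{T})$, dominated convergence applies again, and
the claim follows.

Gronwall's inequality and \eqref{Gronwall} show that
$E+m\lesssim\delta(c)$ on $[0,T']$. For large $c$ we therefore have
$E+m\le1/2$ on $[0,T']$, and continuity forces $T'=T$. Thus
$\sup_{[0,T]}E\to0$. By \eqref{BootBounds}, $A_{0}-u\to0$ in $Y$, hence in
$\dot H^{1}$, uniformly on $[0,T]$. Finally, \eqref{wpsi} shows that
$w^{\pm}-\psi^{\pm}=O(1/c)$ in $L_{t}^{\infty}H^{1}(S_{T})$, so
$\psi^{\pm}\to v^{\pm}$ in that space. Theorem \ref{Main} is proved. \qed

\medskip

It remains to justify the remarks after the theorem. Remark (i) follows from
\eqref{A0minusu}, \eqref{Product} and \eqref{Mbounds}. For (ii), let $K(c)$
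denote the left side of \eqref{HypA}. It entered only in the estimate for $X$,
which in general reads $X\lesssim1+K(c)$. If $K(c)=o(c^{1/2})$, the first
inequality in \eqref{mFinal} gives $m\lesssim c^{-1/2}(1+K(c))=o(1)$, and this
quantity replaces $c^{-1/2}$ in $\delta(c)$.

\begin{thebibliography}{99}

\bibitem{BMS}
P.~Bechouche, N.~J. Mauser and S.~Selberg,
\emph{Nonrelativistic limit of Klein-Gordon-Maxwell to Schr\"odinger-Poisson},
Amer. J. Math. \textbf{126} (2004), 31--64; arXiv:math/0202201.

\bibitem{BMS2}
P.~Bechouche, N.~J. Mauser and S.~Selberg,
\emph{On the asymptotic analysis of the Dirac-Maxwell system in the
nonrelativistic limit},
J. Hyperbolic Differ. Equ. \textbf{2} (2005), 129--182; arXiv:math/0303079.

\bibitem{BH}
I.~Bejenaru and S.~Herr,
\emph{The cubic Dirac equation: small initial data in $H^{1}(\R^{3})$},
Comm. Math. Phys. \textbf{335} (2015), 43--82; arXiv:1310.5280.

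\bibitem{CG}
J.~M. Chadam and R.~T. Glassey,
\emph{Global existence of solutions to the Cauchy problem for time-dependent
Hartree equations},
J. Math. Phys. \textbf{16} (1975), 1122--1130.

\bibitem{KPV}
C.~E. Kenig, G.~Ponce and L.~Vega,
\emph{Oscillatory integrals and regularity of dispersive equations},
Indiana Univ. Math. J. \textbf{40} (1991), 33--69.

\bibitem{KM93}
S.~Klainerman and M.~Machedon,
\emph{Space-time estimates for null forms and the local existence theorem},
Comm. Pure Appl. Math. \textbf{46} (1993), 1221--1268.

\bibitem{KM}
S.~Klainerman and M.~Machedon,
\emph{On the Maxwell-Klein-Gordon equation with finite energy},
Duke Math. J. \textbf{74} (1994), 19--44.

\bibitem{KR}
S.~Klainerman and I.~Rodnianski,
\emph{Bilinear estimates on curved space-times},
J. Hyperbolic Differ. Equ. \textbf{2} (2005), 279--291.

\bibitem{KRT}
S.~Klainerman, I.~Rodnianski and T.~Tao,
\emph{A physical space approach to wave equation bilinear estimates},
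J. Anal. Math. \textbf{87} (2002), 299--336; arXiv:math/0106091.

\bibitem{LP}
P.~D. Lax and R.~S. Phillips,
\emph{Scattering Theory}, Academic Press, New York, 1967.

\bibitem{MN}
N.~Masmoudi and K.~Nakanishi,
\emph{Nonrelativistic limit from Maxwell-Klein-Gordon and Maxwell-Dirac to
Poisson-Schr\"odinger},
Int. Math. Res. Not. \textbf{2003}, no.~13, 697--734.

\bibitem{Ta}
D.~Tataru,
\emph{On global existence and scattering for the wave maps equation},
Amer. J. Math. \textbf{123} (2001), 37--77.

\bibitem{WZ}
S.~Wang and Y.~Zhou,
\emph{Physical space approach to wave equation bilinear estimates revisit},
arXiv:2303.13081.

\end{thebibliography}

\end{document}
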